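\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\ord{\operatorname{ord}}
\def\Tr{\operatorname{Tr}}
\def\Gal{\operatorname{Gal}}
\def\OO{\mathcal O}
\def\PP{\mathfrak P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\la{\lambda}
\def\e{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Sharp Primality Bounds for the Twisted Fermat Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point over $\Q(\sqrt{-3})$ on the twisted Fermat cubic generates an elliptic divisibility sequence indexed by the Eisenstein integers. We prove that every term whose index has norm greater than $7$ has at least three distinct prime factors, and that neither number can be improved. For a rational point it follows, unconditionally, that at most one term is a prime power and that its index is $1$ or $2$.
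\end{abstract}

\maketitle

\section{Introduction}

For most of the classical divisibility sequences, the Mersenne and Fibonacci numbers among them, nobody knows whether there are infinitely many prime terms. Elliptic divisibility sequences, which go back to Ward \cite{ward}, grow much faster. The search for their prime terms was begun in \cite{chud}, and such terms are now expected to be very scarce. For one family of curves, this paper determines exactly how scarce.

Let $m$ be a nonzero cube-free integer and let $R$ be a nontorsion rational point on
\begin{equation}\label{defC}
C: U^3+V^3=m,
\end{equation}
with $(1:-1:0)$ as the identity. Write $nR=(U_n/W_n,V_n/W_n)$ in lowest terms. Everest, Miller and Stephens \cite[Theorem 4.1]{ems} showed that only finitely many $W_n$ are prime. Everest, Ingram and Stevens \cite{eis} showed that $W_n$ has a primitive divisor when $n>1$. Everest, Phuksuwan and Stevens \cite[Theorem 1.1]{eps} then bounded the number of prime power terms by an absolute, unspecified constant, and bounded their index under the $ABC$ conjecture.

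What stands in the way of a bound on the index is a possible large integral multiple on the Mordell curve $y^2=x^3-432m^2$. The theorems of Ingram \cite{ingram} and Ghadermarzi \cite{ghad} limit the number of such multiples, but give no uniform bound on their index. For related work see Mah\'e \cite{mahe} on prime powers and Reynolds \cite{reynolds} on perfect powers.

We will work over the field of complex multiplication. Let $\omega$ be a primitive cube root of unity and put
$$
K=\Q(\omega),\qquad \OO=\Z[\omega],\qquad \la=\omega-\omega^2=\sqrt{-3}.
$$
Write $N$ for the norm. Allow $m\in\OO$ in \eqref{defC}, and let $R\in C(K)$ be nontorsion. The endomorphism ring of $C$ is $\OO$, so for nonzero $\alpha\in\OO$ we may write, in lowest terms,
$$
\alpha R=\left(\frac{U_\alpha}{W_\alpha},\frac{V_\alpha}{W_\alpha}\right).
$$
Sequences indexed in this way were studied by Streng \cite{streng}, who proved that for a fixed point all but finitely many terms have a primitive divisor. Our first theorem holds for all $m$ and $R$ at once. Associated primes are not regarded as distinct.

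\begin{theorem}\label{main}
Suppose $m\in\OO$ is cube-free and $R\in C(K)$ is nontorsion. If $N(\alpha)>7$ then $W_\alpha$ has at least three distinct prime divisors in $\OO$ which do not divide $W_1$.

Moreover, suppose in addition that $\alpha$ is prime, and let $q$ be a power of $3$ such that $\la q$ divides none of $U_1$, $V_1$, $U_1\pm\omega^jV_1$. Then the three primes can be chosen so that their exponents in $W_\alpha$ are not multiples of $q$.
\end{theorem}

Over $\Q$ this gives the best possible form of \cite[Theorem 1.1]{eps}. It also sharpens \cite[Theorem 1.2]{eps}. That theorem concerns images of rational points under the $3$-isogeny $\tau$ from the curve $U'V'(U'+V')=m$ to $C$, and bounds the number of terms with at most two prime divisors, again by an unspecified constant.

\begin{theorem}\label{rational}
Suppose $m\in\Z$ is cube-free and $R\in C(\Q)$ is nontorsion. For every $n>2$, at least two rational primes divide $W_n$ but not $W_1$. At most one term of $(W_n)$ is a prime power, and its index is $1$ or $2$.

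If $R$ is the image of a rational point under $\tau$, then $W_n$ has at least three distinct rational prime divisors for every $n>2$.
\end{theorem}

The proofs use no height estimates, no transcendence theory and no machine computation. At a prime index the denominator has three algebraic factors, and we show by cubic reciprocity that none of them can degenerate. The use of reciprocity laws on divisibility sequences goes back at least to Terjanian \cite{terj}. Here a single residue symbol is not enough, because $R$ may be $3$-adically very close to a torsion point, where the factors do degenerate. We therefore use a form of Skolem's method (see \cite{lombardo} for an account), with the constraints on units supplied by norm-compatible elliptic units. The principle that universal norms supply such constraints is classical; compare \cite{bp}.

Section~\ref{room} shows that the theorems are sharp and says what is left open. Section~\ref{factor} sets out the factorization, and the two theorems are then proved in turn. One calculation in characteristic~$3$ is postponed to an appendix.

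\section{Room for improvement?}\label{room}

\subsection{Rational points}
Take $m=7$ and $R=(2,-1)$. Then $W_1=1$, $W_2=3$ and $W_3=38$. So the second term can be prime, and a later term can have just two rational prime divisors. In $\OO$ the number $38$ has exactly three prime divisors, so three cannot be replaced by four in Theorem~\ref{main}.

The statement about exponents also has content over $\Q$. Suppose $9$ divides none of $m$, $U_1$, $V_1$, $U_1\pm V_1$. Then we may take $q=3$. Hence, for an odd prime $p\equiv 2\pmod 3$, the term $W_p$ is not even a prime power times a cube.

\subsection{Norm seven}
Take $m=4+6\omega$, which is cube-free, and $R=(\omega,2+\omega)$. The formulae of section~\ref{factor} and subsection~\ref{small} give, for a prime $\pi$ of norm $7$ and up to units,
$$
U_\pi=84+43\omega,\qquad V_\pi=-82-41\omega,\qquad W_\pi=5(1-3\omega).
$$
The point $\la\pi R$ is nonzero and reduces to the identity at primes above both $5$ and $13$, so $R$ is nontorsion. Since $W_\pi$ has only two prime divisors, the bound $7$ in Theorem~\ref{main} cannot be lowered.

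\subsection{Composite indices}
Applying Theorem~\ref{main} to multiples of $R$ shows that $W_\alpha$ has at least $3k$ prime divisors when $\alpha$ is a product of $k$ primes of norm greater than $7$. For composite $\alpha$ there are usually more algebraic factors than this, and we do not prove that each of them contributes a prime. Nor do we bound the number of terms with exactly three prime divisors in $\OO$.

\section{Factorizing the Denominators}\label{factor}

Let $E$ be the Fermat cubic $U^3+V^3=W^3$, which has good reduction away from $3$. Over $\overline K$ it is isomorphic to $C$ by a scaling of $W$, and this does not affect the function $s=U/V$. The cube roots of unity in $\OO$ act by scaling $W$, and $s$ is the quotient map for this action. So each $\alpha\in\OO$ induces a rational map of the $s$-line, defined over $K$ and independent of $m$.

We have $s(-P)=1/s(P)$. The group $E[\la]$ consists of the three points with $s=-\omega^j$, and translation by these points multiplies $s$ by the three cube roots of unity. The other points of $E[3]$ have $s=0$ or $\infty$, and the other points of $E[2\la]$ have $s=\omega^j$. Accordingly, we call the eight pairs $(1,0)$, $(0,1)$, $(1,\pm\omega^j)$ \emph{trivial}.

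Throughout, write $(u,v)=(U_1,V_1)$. This pair is coprime because $m$ is cube-free. It is not proportional to a trivial pair because $R$ is nontorsion.

\subsection{Three factors}
Let $\pi\nmid 6$ be a prime of $\OO$, normalized so that $\pi\equiv1\pmod{2\la}$. Put
$$
G(U,V)=\prod_a (U-aV),
$$
where $a$ runs over the $(N(\pi)-1)/3$ values of $s$ at the nonzero points of $E[\pi]$. Forms of this kind also appear in \cite{eis,rr}.

\begin{lemma}\label{forms}
\textup{(a)} The roots $a$ are units away from $3$, and $G(X-1,1)$ is an Eisenstein polynomial at $\pi$.

\textup{(b)} If $\ell\nmid 3\pi$ is a prime, then $(U^3+V^3)\prod_jG(U,\omega^jV)$ has no repeated factor modulo $\ell$, and $G$ is an $\ell$-adic unit at every trivial pair.

\textup{(c)} For every prime $\ell\ne\la$,
$$
\ord_\ell W_\pi=\ord_\ell W_1+\sum_{j=0}^2\ord_\ell G(u,\omega^jv).
$$
\end{lemma}

\begin{proof}
Modulo $\ell\nmid3\pi$, the group $E[\la\pi]$ injects, $s$ is still the quotient map, and the points above trivial pairs are killed by $6$. This gives (b), and shows that $a$ is a unit at $\ell$.

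At $\pi$ the formal group of $E$ is a Lubin--Tate group \cite[II.1.10]{deshalit}. So the nonzero points of $E[\pi]$ have parameters of order $1/(N(\pi)-1)$. Near the identity, $s+1$ is a unit times the cube of the parameter $W/V$. Thus $\ord_\pi(a+1)=1/\deg G$, which completes (a).

Let the map induced by $\pi$ be $(F_1:F_2)$. The preimage of $s=-1$ consists of $-1$, counted once, and the roots $a$, each counted three times. Since $\pi\equiv1\pmod\la$, the map commutes with $s\mapsto\omega s$. We may therefore scale so that, up to roots of unity,
$$
F_1+\omega^jF_2=(U+\omega^jV)\,G(U,\omega^jV)^3.
$$
These forms are primitive at each $\ell\neq\la$, and the map has good reduction there. So $F_1(u,v)$ and $F_2(u,v)$ are integral and coprime at $\ell$. Multiplying the three identities gives (c).
\end{proof}

The lemma yields the principle on which the paper rests.

\medskip
\begin{center}
\begin{minipage}{4.6in}
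\bf A prime $\ell\nmid3\pi$ which divides one of the three numbers $G(u,\omega^jv)$ divides $W_\pi$ to the same power. It divides neither $W_1$ nor the other two numbers.
\end{minipage}
\end{center}
\medskip

\subsection{The prime $\la$}\label{atla}
Near $\la$ it is better to use the coordinates
$$
Y=\frac{s-1}{s+1}=\frac{U-V}{U+V},\qquad t=\frac{Y^2}{\la}.
$$
On $E$ we have $1+3Y^2=4W^3/(U+V)^3$. Writing this as $(1+\la x)^3$, and putting $y=Y/\sqrt\la$, we obtain the model
\begin{equation}\label{good}
y^2=x+\la x^2-x^3,
\end{equation}
which has good reduction at $\la$.

Since $m$ is cube-free, $\la\mid W_1$ if and only if $\la\mid u+v$, that is, if and only if $Y(R)$ is not $\la$-integral. This condition defines a step in the filtration of the formal group of \eqref{good}, so endomorphisms preserve it. Hence
\begin{equation}\label{ladiv}
\la\mid W_1\quad\text{implies}\quad\la\mid W_\alpha .
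\end{equation}

The function $Y$ has a triple pole at the identity and simple zeros at the points of order $2$. Comparing divisors and leading terms gives
\begin{equation}\label{phi}
Y(-\la P)=\phi(Y(P)),\qquad\text{where}\quad \phi(Y)=\frac{Y^3+3Y}{\la(1+3Y^2)}.
\end{equation}

\begin{lemma}\label{unram}
The $(N(\pi)-1)/6$ values of $t$ at the nonzero points of $E[\pi]$ are units in an unramified extension of $K_\la$, and they have distinct residues.
\end{lemma}

\begin{proof}
By \eqref{phi}, these values are permuted by the map
$$
t\mapsto t(t-\la)^2/(1+3\la t)^2,
$$
so they are fixed by some iterate. The map has good reduction $t\mapsto t^3$, and the iterates of this have only simple fixed points. By Hensel's Lemma, the fixed points of our iterate are unramified and lie in distinct residue classes. The classes of $0$ and $\infty$ are occupied by the fixed points $0$ and $\infty$, which are not among our values.
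\end{proof}

From now on fix a nonzero $T\in E[\pi]$, and let $a$, $Y$, $t$ denote the values of $s$, $Y$, $t$ at $T$. Put $w=\la/Y$ and $F=K(Y)$. By Lemma~\ref{forms}, $G$ is irreducible and just one prime of $F$ lies above $\pi$. Every nonzero point of $E[\pi]$ is a multiple of $T$, so $F/K$ is Galois. It has automorphisms $\iota:Y\mapsto-Y$ and $\sigma:Y\mapsto\phi(Y)$. For $i\in\Z$ write $Y_i=\sigma^iY$ and $w_i=\sigma^iw$.

By Lemma~\ref{unram}, at each prime $\PP$ of $F$ above $3$, both $Y$ and $w$ have order $1$ and $\la$ has order $2$. We write $O(k)$ for an element of $F\otimes\Q_3$ which has order at least $k$ at every $\PP$. Then \eqref{phi} gives
\begin{equation}\label{leading}
w^2=\frac\la t,\qquad \frac{Y_i}{Y}=\frac{w}{w_i}\equiv t^{(3^i-1)/2}\pmod\PP .
\end{equation}
Exponents in $\Z[1/3]$ make sense here because the residue fields are perfect.

For $x=O(0)$, let $\Tr x\in\F_3$ be the sum over all $\PP$ of the absolute traces of the residues of $x$. Put
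$$
p_j=\Tr t^{-j}\qquad(j\in\Z[1/3]).
$$
By Lemma~\ref{unram}, $p_j$ is the sum of the $(-j)$th powers of the residues of all the conjugates of $t$. Note that $p_{3j}=p_j$.

These power sums detect the first $\la$-adic digit at which $\pi$ differs from $1$, or from a prime of norm $7$. The precise statement follows, and it is proved in the appendix. Let
$$
I=\{(3^i+1)/2: i\ge0\}=\{1,2,5,14,\dots\}.
$$

\begin{lemma}\label{digits}
Suppose $N(\pi)>7$. There exist $\theta\in\F_3$ and $r\in I$, with $r\ge2$, such that the following hold, where $\delta_j=p_j-\theta^j$ for integers $j\ge1$.
\begin{enumerate}
\item[(a)] $\delta_r\neq0$, and $\delta_j=0$ for every other $j<3r-1$.
\item[(b)] If $r=2$ and $\theta\ne0$ then $\delta_7\ne0$.
\item[(c)] For some $i\ge0$ we have $p_{(1-3^i)/2}\ne\theta^{i+2}$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{main}}

Most of the work goes into the following statement.

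\begin{proposition}\label{key}
Suppose $N(\pi)>7$. Let $u,v\in\OO$ be coprime, and let $q$ be a power of $3$ such that $\la q$ divides none of $u$, $v$, $u\pm\omega^jv$. Then there is a prime $\ell\nmid3\pi$ such that $q\nmid\ord_\ell G(u,v)$.
\end{proposition}

\subsection{A reciprocity law}
We use the standard properties of the Hilbert symbols $(\ ,\ )_q$: the Steinberg relation, the projection formula, the values of tame and unramified symbols, and the product formula. See \cite[Chapter XIV]{serre} and \cite[V.3, VI.8]{neukirch}. For invertible $x,x'\in F\otimes\Q_3$, define $[x,x']\in\F_3$ by
$$
\prod_{\PP\mid3}(x,x')_{3,\PP}=\omega^{[x,x']}.
$$
This pairing is invariant under $\Gal(F/K)$. Recall also that every element $1+O(7)$ is a cube.

\begin{lemma}\label{symbol}
Let $k=1$ or $2$. If $x=O(6-k)$ and $x'=O(k)$, then
$$
[1+x,1+x']=\pm\Tr(xx'/\la^3).
$$
\end{lemma}

\begin{proof}
Work at a single $\PP$. The equation $(1+\la X)^3=1-xx'$ reduces to $X^3-X=-xx'/\la^3$. So a cube root of $1-xx'$ generates an unramified extension, whose Frobenius shifts $X$ by the trace $c$ of the residue of $-xx'/\la^3$. Hence $(1-xx',f)_3=\omega^{\pm c\ord_\PP f}$ for all $f$, with a sign depending only on conventions.

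The Steinberg relation for $(1+x)/(1-xx')$ now gives
$$
(1+x,1+x')_3=(1-xx',-x)_3 .
$$
If $c\neq0$ then $\ord_\PP x=6-k$, which is prime to $3$ and independent of $\PP$. Multiply over $\PP$.
\end{proof}

\begin{lemma}\label{recip}
Let $q\geq3$ be a power of $3$. Suppose $\rho\in F^\times$ has order divisible by $q$ at every prime not above $3$, and $\rho=\xi^{q/3}$ with $\xi\in F\otimes\Q_3$. Put
$$
\e=\la\,\frac{Y+\la}{1+\la Y}.
$$
Then $[\xi,\gamma\e]=0$ for all $\gamma\in\Gal(F/K)$.
\end{lemma}

\begin{proof}
The hypothesis is Galois invariant, so we may take $\gamma=1$. Choose $Q\in E[\la]$ with $s(T+Q)=\omega a$, so that $Y(T+Q)=\e/\la$. Choose $n$ with $q\mid\la^n$. The equation $\phi^n(Z)=\e/\la$ has $3^n$ distinct roots, namely the numbers $Z=Y(P)$ with $(-\la)^nP=T+Q$. These roots have three properties.

First, their product is $\e$ times a cube. Indeed the three roots of $\phi(Z)=c$ have product $\la c$, so ours have product $\la^{3+9+\dots+3^{n-1}}\e$.

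Secondly, each $Z$ is a unit away from $3$. For in residue characteristic other than $3$ the reduction of $P$ has order divisible by $3$, and so it does not satisfy $U=\pm V$.

Thirdly, $F(Z)$ contains the $q$th roots of unity. An automorphism fixing $K(Z)$ sends $P$ to some $\omega^jP$. Since $E[q]\subset\OO P$, it acts on $E[q]$ as $\omega^j$, which has determinant $1$. The Weil pairing gives the claim.

Now apply the product formula to $(\rho,Z)_q$ in $F(Z)$. The archimedean places are complex, and the tame symbols are trivial by hypothesis. At the places above $3$ we have $(\rho,Z)_q=(\xi,Z)_3$, so these cubic symbols have product $1$. Take one $Z$ from each conjugacy class over $F$, multiply, and use the projection formula. The result is $[\xi,\e]=0$.
\end{proof}

\begin{corollary}\label{relations}
In Lemma~\ref{recip}, suppose $\xi$ is $1+x$ times a cube.
\begin{enumerate}
\item[(a)] If $x=O(5)$ then $\Tr(xw_i/\la^3)=0$ for all $i\in\Z$.
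\item[(b)] If $x=O(4)$ then $\Tr\bigl(x(w_1^2-w^2)/\la^3\bigr)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\e=\la Y(1+w)/(1+\la Y)$, so $-\e/\iota\e=1+2w+O(2)$. Applying $\sigma^i$ and Lemma~\ref{symbol} gives (a). Next,
$$
\e\cdot\iota\e=-\frac{(\la Y)^2(1-w^2)}{1+3Y^2}\qquad\text{and}\qquad
\la Y_1=\frac{Y^3(1-w^2)}{1+3Y^2}.
$$
So $\sigma(\e\cdot\iota\e)$ is a cube times $1+w^2-w_1^2+O(3)$, and (b) follows.
\end{proof}

\subsection{Large primes}
\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that $q\mid\ord_\ell G(u,v)$ for all $\ell\nmid3\pi$. Write $\br x=(1+x)/(1-x)$, so that $a=\br Y$, and put
$$
\rho(u,v)=\frac{au-v}{u-av}=\frac{(u-v)+(u+v)Y}{(u-v)-(u+v)Y}.
$$
By Lemma~\ref{forms}(b), at a prime of $F$ above $\ell\nmid3\pi$ the order of $u-av$ is either $0$ or $\ord_\ell G(u,v)$. The same is true of $au-v=a\cdot\iota(u-av)$. At the single prime above $\pi$ the two orders agree. So $\rho(u,v)$ has order divisible by $q$ away from $3$. The same argument applies to $\rho(u_0,v_0)$ for any trivial pair $(u_0,v_0)$.

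We have $\rho(u,v)=\pm\br{zX}$, where $z\in K$ is $\la$-integral, in one of two ways:
\begin{align*}
&\text{(I)}&& \la\nmid u-v, && X=Y, && z=\frac{u+v}{u-v};\\
&\text{(II)}&& \la\mid u-v, && X=w, && z=\frac{u-v}{\la(u+v)}.
\end{align*}
The trivial pairs give the values $z_0=0,\pm1,\pm\la$ in case (I), and $z_0=0,\pm1$ in case (II). Choose the trivial pair, in the same case as $(u,v)$, for which $h=\ord_\la(z-z_0)$ is greatest. Then $h\ge1$. In case (I), if $h=1$ then $z_0=\pm1$.

Also $h\le\ord_\la(uv_0-u_0v)\le\ord_\la q$. So we may replace $q$ by its divisor $3^{\lceil h/2\rceil}$. Put
$$
\rho=\frac{\rho(u,v)}{\rho(u_0,v_0)}=\br x,\qquad x=\frac{(z-z_0)X}{1-zz_0X^2}.
$$
Here $x$ has order $2h+1$, and $\log\rho=2(x+x^3/3+x^5/5+\cdots)$. Hence $(3/q)\log\rho$ has order $5$ if $h$ is even and order $3$ if $h$ is odd. The exponential converges on elements of order at least $3$, so Lemma~\ref{recip} applies with
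$$
\xi=\exp\bigl((3/q)\log\rho\bigr).
$$
If $h$ is even then
\begin{equation}\label{even}
\xi=1\pm\la^2X+O(7).
\end{equation}
If $h$ is odd, write $3(z-z_0)/q\equiv\pm\la(1+b\la)\pmod{\la^3}$ with $b\in\{0,\pm1\}$. The term $x^3/3$ is $\mp\la X^3+O(7)$ when $h=1$, and is negligible otherwise. Thus
\begin{equation}\label{odd}
\log\xi=\pm2\la\bigl(X-X^3+b\la X+eX^3\bigr)+O(7),
\end{equation}
where $e\in\{0,1,2\}$ is congruent modulo $\la$ to $z_0^2$ if $h=1$, and to $1+z_0^2$ if $h\ge3$.

From here on, $\theta$, $r$ and $\delta_j$ are as in Lemma~\ref{digits}. Note that $\delta_1=\delta_4=0$ and $\delta_{3j}=\delta_j$.

\smallskip
{\bf Case (I)} Here $e\ne0$ when $h$ is odd. By \eqref{phi}, $\br{\la Y}=\br{Y_{-1}}^3$ is a cube, and its logarithm is $2\la(Y-Y^3)+O(7)$. Also $Y^3=\la Y_1+O(5)$. So, whatever the parity of $h$, the element $\xi$ is a cube times
$$
1+\la^2(b_0Y+b_1Y_1),
$$
where $b_0,b_1\in\{0,\pm1\}$ are not both zero.

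Put $A_i=p_{(3^i-1)/2}$. Corollary~\ref{relations}(a) and \eqref{leading} give $b_0A_i+b_1A_{i-1}=0$ for all $i\in\Z$. Hence $A_{i+2}=A_i$ for all $i$. But $A_1=p_1=\theta$ and $A_2=p_4=\theta^2$. Therefore
$$
p_{(1-3^i)/2}=A_{-i}=\theta^{i+2}\quad\text{for all } i\ge0,
$$
contrary to Lemma~\ref{digits}(c).

\smallskip
{\bf Case (II), $h$ even} Corollary~\ref{relations}(a) and \eqref{even} give $p_k=0$ for all $k\in I$. Taking $k=1$ gives $\theta=0$. Taking $k=r$ then gives $\delta_r=0$, a contradiction.

\smallskip
{\bf Case (II), $h$ odd} From \eqref{phi},
$$
\la w_1=\frac{w^3-9w}{1-w^2}=w^3+w^5+O(7),
$$
and so $\la w_1^3=-w^9/3+O(7)$. On the other hand,
$$
3\log\br w=2(3w+w^3+w^9/3)+O(7).
$$
Together these give
$$
2\la(w_1-w_1^3)=3\log\br w+2(\la^2w+w^5)+O(7).
$$
Apply $\sigma$ to \eqref{odd}, substitute this, and use \eqref{leading}. We find that $\sigma\xi$ is a cube times
$$
1\pm\la^2w\bigl(1+bt^{-1}+t^{-2}+et^{-4}\bigr).
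$$
Corollary~\ref{relations}(a), applied to $\sigma\rho$ and $\sigma\xi$, now gives
$$
p_k+bp_{k+1}+p_{k+2}+ep_{k+4}=0\qquad(k\in I).
$$
With $D=1+b\theta+\theta^2+e\theta^4$, this says
\begin{equation}\label{H}
\theta^kD+\delta_k+b\delta_{k+1}+\delta_{k+2}+e\delta_{k+4}=0\qquad(k\in I).
\end{equation}

Suppose $r\ge5$. Then \eqref{H} with $k=2$ gives $\theta D=0$. Since $r+4<3r-1$, taking $k=r$ gives $\delta_r=0$, a contradiction.

So $r=2$ and $\delta_2\ne0$. For $k=1,2,5$, equation \eqref{H} reads
\begin{align}
\theta D+b\delta_2+e\delta_5&=0,\label{H1}\\
\theta^2D+(1+e)\delta_2&=0,\label{H2}\\
\theta D+b\delta_2+\delta_5+\delta_7&=0.\label{H5}
\end{align}
If $e\ne2$ then \eqref{H2} forces $\theta\neq0$. If $e=0$ then $D=-\delta_2$, so \eqref{H1} gives $b=\theta$; but then $D=0$, which is absurd. If $e=1$ then \eqref{H1} and \eqref{H5} give $\delta_7=0$, contrary to Lemma~\ref{digits}(b).

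There remains $e=2$, in which case $z_0=\pm1$. Here we use a second element of $F$. For some $c\in K^\times$,
$$
\eta=\frac{(u-av)(au-v)}{(u_0-av_0)(au_0-v_0)}=c\left(1-\frac{(z^2-1)w^2}{1-w^2}\right).
$$
Like $\rho$, the quotient $\rho'=\sigma\eta/\eta$ has order divisible by $q$ away from $3$. Since $\ord_\la(z^2-1)=h$, we have
$$
\exp\bigl((3/q)\log\rho'\bigr)=1\pm\la(w_1^2-w^2)+O(5).
$$
So Corollary~\ref{relations}(b) gives
$$
0=\Tr\bigl((t^{-3}-t^{-1})^2\bigr)=2(p_2-p_4)=2\delta_2 .
$$
This last contradiction proves the proposition.
\end{proof}

\subsection{Small primes}\label{small}
Call a prime divisor of $W_\alpha$ \emph{new} if it does not divide $W_1$. We write $|\cdot|$ for the complex absolute value. As $(u,v)$ is not proportional to a trivial pair, $\max\{|u|,|v|\}\ge\sqrt3$.

\begin{lemma}\label{smalllemma}
Let $\pi$ be $\la$, $2$ or a prime of norm $7$. Every prime divisor of $W_1$ divides $W_\pi$, and $W_\pi$ has a new prime divisor. It has at least two, except possibly when $\pi=\la$ and one of $u,v$ is a unit, or when $\pi=2$ and $\{|u|,|v|\}=\{1,2\}$.
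\end{lemma}

\begin{proof}
Put $g=\la$ if $\la\mid u-v$, and $g=1$ otherwise. Up to units and the order of the first two coordinates, \eqref{phi} and the duplication formula give
\begin{align}
(U_\la,V_\la,W_\la)&=g^{-1}\bigl(\omega u^3-v^3,\ \omega v^3-u^3,\ \la uvW_1\bigr),\label{mla}\\
(U_2,V_2,W_2)&=g^{-2}\bigl(u(u^3+2v^3),\ -v(2u^3+v^3),\ (u^3-v^3)W_1\bigr).\label{m2}
\end{align}
The first assertion follows from these, Lemma~\ref{forms}(c) and \eqref{ladiv}. For $\pi=\la$ every prime divisor of $uv$ is new, which settles that case.

If $N(\pi)=7$ then $G=U^2+cUV+V^2$. Lemmas~\ref{forms} and~\ref{unram} show that $G(1,-\omega)$ is a unit and $G(1,1)$ is $\la$ times a unit. So $|1+c|=1$ and $|2+c|=\sqrt3$, whence $c=\omega^{\pm1}$. After complex conjugation we may suppose $c=\omega$, and then
\begin{align*}
G(u,\omega v)-G(u,\omega^2v)&=\omega(\omega-1)\,v(v-\omega u),\\
G(u,\omega v)-\omega G(u,\omega^2v)&=(1-\omega)\,u(u-\omega v).
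\end{align*}
If $\pi=2$, put $G=U-V$. In both cases the numbers $a_j=G(u,\omega^jv)/g$ are pairwise coprime. They are all prime to $\la$, unless $\pi=2$ and $g=\la$. In that special case exactly two of them are prime to $\la$, and $\la$ is itself new by \eqref{m2}.

For $i\not\equiv j \pmod 3$ we have
\begin{equation}\label{size}
\max\{|u|,|v|\}\le\kappa\,(|a_i|+|a_j|),
\end{equation}
where $\kappa=1$ in the special case and $\kappa=1/\sqrt3$ otherwise. For $\pi=2$ this is immediate. For norm $7$ it follows from the two identities above, with $v$ replaced by a suitable $\omega^kv$, since each $|u-\omega^kv|$ is at least $|g|$.

Suppose $a_i$ and $a_j$ are both prime to $\la$ and have no new prime divisor. The only prime which can divide either of them is then $\pi$, and only if $\pi\mid W_1$. If $\pi\mid a_j$, say, then $\pi^3\mid u+\omega^jv$, so $|a_j|=|\pi|$ and $|a_i|=1$. Now \eqref{size} gives $0<|u+\omega^jv|\le6<|\pi|^3$, which is absurd.

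So $a_i$ and $a_j$ are units, and $\max\{|u|,|v|\}\le2\kappa$. This can happen only in the special case. There $u$ and $v$ are prime to $\la$, so $\{|u|,|v|\}=\{1,2\}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $\alpha=\pi$ is prime, with $N(\pi)>7$. A suitable $q$ exists because $R$ is nontorsion. Apply Proposition~\ref{key} to the three pairs $(u,\omega^jv)$. By Lemma~\ref{forms} this gives three distinct new primes with the required exponents.

In general, pass from $R$ to $\alpha R$ one prime factor at a time. No prime divisor of the denominator is ever lost, by Lemma~\ref{forms}(c), \eqref{ladiv} and Lemma~\ref{smalllemma}. Each step gains at least one. So we are done if $\alpha$ has a prime factor of norm greater than $7$, or is a proper multiple of a prime of norm $7$.

Otherwise $\alpha$ is divisible by $\la^2$, $2\la$ or $4$. Take the corresponding two steps first, beginning with $\la$ where there is a choice. If the first step gains only one prime, then $(u,v)$ is one of the exceptions in Lemma~\ref{smalllemma}.

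When the first step is $\la$, \eqref{mla} then gives $|U_\la|,|V_\la|\ge(3\sqrt3-1)/\sqrt3>2$. When it is $2$, \eqref{m2} gives $\max\{|U_2|,|V_2|\}\ge4$. In either case the second step is not exceptional, and it gains two primes.
\end{proof}

\section{Proof of Theorem \ref{rational}}

\begin{proof}[Proof of Theorem~\ref{rational}]
If $9\nmid m$ then $m$ is cube-free in $\OO$. If $9\mid m$, we replace $m$ by the cube-free element $m/\la^3$, which replaces $W_n$ by $\la W_n$. On this second curve $\la$ divides the denominator of every $K$-point, so $\la$ is never new and the change is harmless.

For $n>2$ we have $N(n)>7$. So three primes of $\OO$ divide $W_n$ but not $W_1$, and they lie above at least two rational primes. If $W_1>1$ then $W_2$ is not a prime power, by Lemma~\ref{smalllemma}. This proves the first part.

As explained in \cite[Section 2.1]{eps}, the isogeny hypothesis means that $R$ is the image of a rational point of $y^2=x^3+16m^2$ under a $3$-isogeny. That curve is the quadratic twist of $C$ by $-3$, and every endomorphism of degree $3$ is $\la$ times a unit. Hence, up to a unit of $\OO$, we have $R=\la S$ for some $S\in C(K)$ whose complex conjugate is $-S$.

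The denominator of $nS$ therefore generates an ideal which is stable under conjugation. For $n>2$ it has three new prime divisors, lying above at least two rational primes. By Lemma~\ref{smalllemma}, the denominator of $\la nS$ has a further prime divisor. By stability, this lies above a third rational prime.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{digits}]
The elements $1$, $2\omega-1$ and $2\omega^2-1$ are all congruent to $1$ modulo $2\la$, and are distinct modulo $3$. Let $\pi_0$ be the one congruent to $\pi$ modulo $3$. It has norm $1$ or $7$, so $\pi_0\ne\pi$. Put
$$
n=\ord_\la(\pi-\pi_0)\ge2,\qquad r=(3^{n-1}+1)/2.
$$
Write $p_j^0$ for the power sums belonging to $\pi_0$. If $N(\pi_0)=7$ there is a single residue $t=\theta=\pm1$, so $p_j^0=\theta^j$ for all $j\in\Z$. If $\pi_0=1$ the sums are empty, and we put $\theta=0$. In both cases $p_j^0=\theta^j$ for $j\ge1$, and $p^0_{(1-3^i)/2}=\theta^{i+2}$ for $i\ge0$.

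We work over $\overline\F_3$ on the reduction $y^2=x-x^3$ of \eqref{good}, on which $t=y^2$. The cube roots of unity act by $x\mapsto x,\ x\pm1$, the quotient map is $y$, and $dy$ is an invariant differential. An endomorphism $\alpha$ has inseparable degree $3^{\ord_\la\alpha}$.

\smallskip
{\bf A generating function} The difference $y(\pi P)-y(P)$ is a rational function of $y$. Its differential vanishes, since $\pi\equiv1\pmod\la$, so it is a cube. The leading terms cancel at the identity and the function is odd, so it vanishes at $y=\infty$.

Its remaining poles are triple poles at the points $y=\pm\sqrt t$, where $t$ runs over the residues in Lemma~\ref{unram}. Since $dy$ is invariant and $\pi$ acts trivially on it, these poles all have the same leading coefficient, and it is independent of $\pi$. So, for a constant $c\ne0$ independent of $\pi$,
$$
y(\pi P)-y=c\left(\sum_t\frac{y}{y^2-t}\right)^3.
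$$
The same holds for $\pi_0$. Hence $\Delta=y(\pi P)-y(\pi_0P)$ has the following expansions at $y=\infty$ and $y=0$ respectively:
\begin{equation}\label{expand}
\Delta=c\sum_{j\ge0}(p_{-j}-p^0_{-j})\,y^{-6j-3},\qquad
\Delta=-c\sum_{j\ge1}\delta_j\,y^{6j-3}.
\end{equation}

\smallskip
{\bf Part (c)} The function $y(A)-y(B)$ vanishes simply along the three curves $A=\omega^kB$, and has triple poles where $A$ or $B$ is the identity. So $\Delta$ vanishes at the identity to order
$$
\sum_{k=0}^2 3^{\ord_\la(\pi-\omega^k\pi_0)}-6.
$$
Two of the three exponents equal $1$, and the other is $i+2$ for some $i\ge0$. The order is therefore $3^{i+2}$ on the curve, which is $3^{i+1}$ in the variable $1/y$. The first expansion in \eqref{expand} now gives (c).

\smallskip
{\bf Parts (a) and (b)} Let $z$ be an odd local parameter at the identity, with $dz=dy$ there. Expand $y(A+B)-y(A)$ in powers of $z=z(B)$. As a function of $A$, the coefficient of $z^k$ has zero differential, so it is a cube. Its only pole is at the identity and has order at most $k+3$, with equality when $3\nmid\binom{-3}{k}$.

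For $k\le4$ the coefficient is therefore a combination of $1$ and $x(A)^3$. For even $k$ it is also an odd function of $A$, so it vanishes when $k=2$ or $4$. Since $\binom{-3}{3}=-10$, we get
\begin{equation}\label{add}
y(A+B)-y(A)=z+\bigl(c_1x(A)^3+c_2\bigr)z^3+O(z^5),\qquad c_1\neq0.
\end{equation}

Take $A=\pi_0P$ and $B=(\pi-\pi_0)P$, with $P$ near the point $(0,0)$ of order $2$, where $y$ is a local parameter. Since $\pi\equiv\pi_0\equiv1\pmod2$, the point $A$ is near $(0,0)$ and $B$ is near the identity. Moreover $z$ is an odd power series in $y^{3^n}$, with leading coefficient $c_3\ne0$. Thus
$$
\Delta=c_3\,y^{3^n}+O\bigl(y^{3^{n+1}}\bigr).
$$
As $6r-3=3^n$ and $6(3r-1)-3=3^{n+1}$, the second expansion in \eqref{expand} gives (a).

Finally suppose $r=2$, so that $n=2$, and suppose $\theta\ne0$. We need the coefficient of $y^{39}$ in $\Delta$. In \eqref{add}, the term $z$ involves only powers of $y^9$, while $z^3=c_3^3y^{27}+O(y^{81})$ and $z^5=O(y^{45})$. The generating function for $\pi_0$ gives $y(A)=y-c\theta y^3+\cdots$. Hence
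$$
x(A)=y(A)^2+O(y^6)=y^2+c\theta y^4+O(y^6).
$$
The coefficient of $y^{39}$ is therefore $c_1(c\,\theta c_3)^3$. This is nonzero, so $\delta_7\neq0$.
\end{proof}

\end{document}
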